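# Dynamical mean-field theory of chaos in a neural population with arbitrarily slow neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

Neurons with graded-persistent activity relax much more slowly than ordinary neurons. Tomita and Teramae used dynamical mean-field theory to find the coupling $g_c$ below which a random network containing such neurons is silent. We determine what the same theory predicts above $g_c$, for an arbitrary distribution of single-neuron relaxation times. We prove that a state with monotonically decaying autocorrelation exists exactly when $g>g_c$, and that every such state is chaotic. If the fraction of neurons slower than $t$ falls as $t^{-\alpha}$, the onset of chaos leaves the classical universality class for $\alpha\le6$. The Lyapunov exponent grows as $(g-g_c)^{\nu}$, with $\nu=2$, $(\alpha-2)/2$, $1$ and $1/(\alpha-2)$ for $\alpha>6$, $4<\alpha<6$, $3<\alpha<4$ and $2<\alpha<3$, respectively. For $\alpha\le2$, chaos occurs at every nonzero coupling. A further transition occurs when the mean relaxation time diverges. The effective loop gain is then exactly one at every coupling, and for $\alpha<1$ correlations decay more slowly than the tail of the relaxation times.

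## I. Introduction

A large network of randomly coupled elements becomes chaotic when its coupling strength $g$ passes a critical value $g_c$. For identical neurons, dynamical mean-field theory (DMFT) describes this transition in detail [1–4]. With $\epsilon=g/g_c-1$ and a sigmoidal activation, the variance grows as $\epsilon$, the correlation time diverges as $1/\epsilon$, and the maximum Lyapunov exponent grows as $\epsilon^2$. Recent work has obtained the full Lyapunov spectrum of this homogeneous model [5,6].

Real neurons differ widely in their time scales. Some cells of the entorhinal cortex hold a graded firing rate for minutes without input [7]. Tomita and Teramae [8] described this graded-persistent activity (GPA) with a two-variable neuron, closely related to the adapting neuron of Muscinelli et al. [9]. They derived the DMFT of a heterogeneous population and obtained the transition condition $g_c^2\max_\omega\langle G(\omega)\rangle=1$, where $G$ is the squared frequency response of a neuron.

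Their argument excludes activity below $g_c$. Above $g_c$, their evidence for chaos is numerical and concerns a mixture of two cell types. Other theories of diverse time scales use distributed self-couplings [10], or distributed degrees with reciprocal connections [11]. Heavy-tailed degrees are known to alter critical exponents in static models [12] and in Boolean networks [13]. To our knowledge, the critical behavior of a rate network with unbounded relaxation times has not been determined.

The difficulty is that the usual tools are unavailable. For identical one-variable neurons, the autocorrelation obeys a Newton equation and the Lyapunov exponent follows from a Schrödinger equation. With a continuum of neuron types, both problems are nonlocal, and the second is not self-adjoint. We replace these tools by comparison inequalities. They build on the observation of Sompolinsky et al. [1] that the derivative of the autocorrelation is a zero mode with a single node.

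The first two subsections of the Result define the model and its mean-field equations. The next three give the laws that hold for every distribution, the critical exponents, and the long-time decay. The Discussion states the limits of the analysis, and the Methods contain the proofs. All theorems concern the mean-field equations, in which the limit $N\to\infty$ is taken first.

## II. Result

### A. A network with a continuum of relaxation times

We study the network of Ref. [8],

$$\dot x_i=-x_i+a_i+\sum_{j\ne i}J_{ij}\phi(x_j),\qquad \dot a_i=-\gamma_ia_i+\beta_ix_i. \tag{1}$$

Here $\phi=\tanh$, and the $J_{ij}$ are independent with law $\mathcal N(0,g^2/N)$. The pairs $(\gamma_i,\beta_i)$ are independent samples from any distribution with $\gamma>\beta\ge\beta_0$, where $\beta_0>0$ is fixed.

We write $\langle\cdot\rangle$ and $P$ for population averages and fractions. The notation $\langle Z;\mathcal A\rangle$ means $\langle Z\mathbf 1_{\mathcal A}\rangle$. We write $X\lesssim X'$ if $X\le AX'$ for a constant $A$, and $X\asymp X'$ if both directions hold. Unless stated otherwise, these constants depend only on $\beta_0$.

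The impulse response of one neuron and its Laplace transform are

$$h(t)=we^{-t/\tau}+(1-w)e^{-t/\tau_f},\qquad \hat h(s)=\Big(s+1-\frac{\beta}{s+\gamma}\Big)^{-1}. \tag{2}$$

The rates $1/\tau<1<1/\tau_f$ are the roots of $(s-1)(s-\gamma)=\beta$. The weight is

$$w=\tfrac12+\frac{\gamma-1}{2\sqrt{(\gamma-1)^2+4\beta}},$$

which increases with $\gamma$ from the value $\beta/(1+\beta)$ at $\gamma=\beta$. Put $\kappa=1+1/\beta_0$, and let $\chi=\hat h(0)=\gamma/(\gamma-\beta)$ be the static gain. Then

$$\kappa^{-1}e^{-t/\tau}\le h(t)\le e^{-t/\tau},\qquad 1<\chi\le\tau\le\kappa\chi. \tag{3}$$

Ideal graded persistence is the limit $\gamma\downarrow\beta$, where the relaxation time $\tau$ diverges. We say that the population has *tail index* $\alpha>0$ if

$$P(\tau>t)\asymp t^{-\alpha}\qquad(t\ge1), \tag{4}$$

with constants that may depend on the distribution. For fixed $\beta$, this holds when the density of $\gamma$ behaves as $(\gamma-\beta)^{\alpha-1}$ near $\beta$.

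### B. Mean-field equations for the autocorrelation and the Lyapunov exponent

In DMFT, each neuron is driven by a centered Gaussian input $\eta$ [8]. In a stationary state, let $C(t)$ be the autocorrelation of $\eta$, and let $\mathbb E$ denote the average over $\eta$. The activity $x=h*\eta$ has autocorrelation $\Delta=k*C$, where

$$k(t)=\int_0^\infty h(s)h(s+|t|)\,ds.$$

The Fourier transform of $k$ is $G(\omega)=|\hat h(i\omega)|^2$. Define

$$F(t)=\mathbb E\,\phi(x(t))\phi(x(0)),\qquad D(t)=\mathbb E\,\phi'(x(t))\phi'(x(0)).$$

These functions depend on the neuron. The self-consistency condition is

$$C(t)=g^2\langle F(t)\rangle. \tag{5}$$

A *relaxing state* is a nonzero, continuous, positive-definite solution of Eq. (5) that is nonincreasing for $t\ge0$ and tends to zero. It is the analogue of the decaying solution of Ref. [1]. We define its amplitude $\sigma$ and correlation time $T$ by $C(0)=\sigma^2$ and $C(T)=\sigma^2/2$.

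For the Lyapunov exponent we use the standard two-replica construction [1,2,4]. At time zero, displace each $x_i$ infinitesimally with an independent random sign $\xi_i$. The linearized activity is $\delta x=\xi h+h*\delta\eta$, where $\delta\eta_i=\sum_jJ_{ij}\phi'(x_j)\delta x_j$.

In the mean-field limit $\delta\eta$ is jointly Gaussian with $\eta$. It is odd in the signs, so the two are uncorrelated and hence independent. The covariances $X$ of $\delta x$ and $Q$ of $\delta\eta$ therefore satisfy

$$\begin{aligned}X(t,s)&=h(t)h(s)+\int_0^t\!\!\int_0^s h(t-t')h(s-s')Q(t',s')\,ds'dt',\\ Q(t,s)&=g^2\langle D(t-s)X(t,s)\rangle.\end{aligned} \tag{6}$$

The maximum Lyapunov exponent is $\Lambda=\limsup_{t\to\infty}(2t)^{-1}\ln\langle X(t,t)\rangle$.

### C. The network is chaotic above the transition point for every distribution

Since $G$ is largest at $\omega=0$, the transition point of Ref. [8] is $g_c=\langle\chi^2\rangle^{-1/2}$. We set $g_c=0$ if this moment diverges. For $g>g_c$, there is a unique rate $u>0$ with

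$$g^2\Big\langle\frac{\chi^2}{1+u^2\chi^2}\Big\rangle=1. \tag{7}$$

It is comparable to the width of the frequency band on which $g^2\langle G(\omega)\rangle>1$. Put

$$\tau_u=\min(1,u\tau),\qquad m_j=\langle\tau_u^{\,j}\rangle,\qquad W(t)=\big\langle\tau_u^2\min(1,\tau/t)^2\big\rangle.$$

**Theorem 1.** *For every distribution, a relaxing state exists if and only if $g>g_c$. Every relaxing state satisfies*

$$\frac{u^2}{2}\le\sigma^2\le u^2,\qquad T\ge\frac1u,\qquad W(T)\asymp m_6,\qquad 0<\Lambda\le u. \tag{8}$$

No moment of $\tau$ is assumed finite, and $g$ need not be close to $g_c$. The two bounds on $\sigma^2$ are the values that the homogeneous model of Ref. [1] approaches at onset and at strong coupling.

The main step is a nonlinear extension of the transition condition. Every relaxing state obeys

$$g^2\big\langle D(L)\,G(\pi/L)\big\rangle\le1\qquad\text{for all }L>0. \tag{9}$$

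Let $b=\mathbb E\phi'(x)$ be the mean slope of a neuron. Taking $L\to\infty$ in Eq. (9) bounds the effective loop gain:

$$K:=g^2\langle\chi^2b^2\rangle\le1. \tag{10}$$

### D. Slow neurons change the critical exponents

**Theorem 2.** *Suppose that, for some $A_0,\zeta>0$,*

$$P(u\tau>y)\le A_0\,m_6\,y^{-\zeta}\qquad(y\ge1). \tag{11}$$

*Suppose also that $\zeta>2$ or $m_3\le A_0m_6$. Then every relaxing state satisfies*

$$T\asymp\frac1u\sqrt{\frac{m_4}{m_6}},\qquad \Lambda\asymp u\,\frac{m_6}{m_3}, \tag{12}$$

*with constants depending only on $\beta_0$, $A_0$ and $\zeta$. In particular, the laws in Table I hold as $g\downarrow g_c$, with constants depending on the distribution.*

**Table I.** Onset of chaos for tail index $\alpha$. Each entry is a two-sided bound. Here $\epsilon=g/g_c-1$ and $\ell=\ln(1/\epsilon)$. In the last two rows $g_c=0$.

| Population | $\sigma^2$ | $1/T$ | $\Lambda$ |
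|---|---|---|---|
| $\alpha>6$, or any $\langle\tau^6\rangle<\infty$ | $\epsilon$ | $\epsilon$ | $\epsilon^2$ |
| $\alpha=6$ | $\epsilon$ | $\epsilon\,\ell^{1/2}$ | $\epsilon^2\ell$ |
| $4<\alpha<6$ | $\epsilon$ | $\epsilon^{(\alpha-2)/4}$ | $\epsilon^{(\alpha-2)/2}$ |
| $\alpha=4$ | $\epsilon/\ell$ | $\epsilon^{1/2}/\ell$ | $\epsilon/\ell$ |
| $3<\alpha<4$ | $\epsilon^{2/(\alpha-2)}$ | $\epsilon^{1/(\alpha-2)}$ | $\epsilon$ |
| $\alpha=3$ | $\epsilon^2$ | $\epsilon$ | $\epsilon/\ell$ |
| $2<\alpha<3$ | $\epsilon^{2/(\alpha-2)}$ | $\epsilon^{1/(\alpha-2)}$ | $\epsilon^{1/(\alpha-2)}$ |
| $\alpha=2$, where $\ln(1/u)\asymp g^{-2}$ | $u^2$ | $u$ | $u$ |
| $0<\alpha<2$ | $g^{4/(2-\alpha)}$ | $g^{2/(2-\alpha)}$ | $g^{2/(2-\alpha)}$ |

Each boundary marks the divergence of one moment of $\tau$:

- The second moment sets the linear loop gain.
- The third sets how fast that gain falls with the growth rate of a perturbation.
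- The fourth sets how fast it falls with frequency and with amplitude.
- The sixth sets the power of the cubic distortion that drives chaos.

For $4<\alpha<6$, the variance still looks classical although both time scales are anomalous. For $\alpha<3$, the times $T$ and $1/\Lambda$ are comparable.

The theorem also covers the two-point population of Ref. [8] once $u\tau_{\max}\le1$. It gives $\Lambda\asymp u^4\langle\tau^6\rangle/\langle\tau^3\rangle$, uniformly in the fraction and the relaxation time of the GPA neurons.

### E. Long memory and marginal gain without tuning

We now fix $g>g_c$ and consider long times. Constants in this subsection may depend on $g$, the distribution and the state.

**Theorem 3.** *For every distribution and every relaxing state,*

$$\langle\tau\rangle<\infty\iff K<1\iff\int_0^\infty C(t)\,dt<\infty. \tag{13}$$

*If the tail index is $\alpha>1$, then $C(t)\asymp t^{-\alpha}$ as $t\to\infty$. If $\alpha<1$, there is $\delta>0$ such that*

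$$t^{-\alpha+\delta}\lesssim C(t)\lesssim t^{-\alpha/3-\delta}. \tag{14}$$

The equality $K=1$ is the transition condition of Ref. [8] with $G$ replaced by $b^2G$. A population with infinite mean relaxation time therefore satisfies this condition exactly, at every coupling.

A simple example is fixed $\beta$ with $\gamma$ uniform on $(\beta,\gamma_{\max})$, which has $\alpha=1$. In this case $g_c=0$, $K=1$ for all $g$, and $\Lambda\asymp g^2$ at weak coupling.

For $\alpha<1$, Eq. (14) shows that the decay exponent is not inherited from the single neurons. The next statement identifies it, under the additional assumption that the decay is a pure power.

**Proposition 4.** *Let $0<\alpha<1$. Suppose that $t^\alpha P(\tau>t)$ and $t^\theta C(t)$ have finite positive limits as $t\to\infty$. Then $\theta$ is the unique root in $(\alpha/3,\alpha)$ of*

$$\int_0^\infty s^{\alpha-1}\big[\arcsin\rho_\theta(s)-\rho_\theta(s)\big]ds=\Gamma(\alpha)\cos\frac{\pi\alpha}{2}\,\frac{\sin(\pi\theta/2)}{\sin(\pi(\alpha-\theta)/2)}, \tag{15}$$

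*where*

$$\rho_\theta(s)=\frac{1}{2\Gamma(1-\theta)}\int_{-\infty}^\infty e^{-|s-y|}|y|^{-\theta}dy.$$

*In particular, $\theta$ depends only on $\alpha$.*

## III. Discussion

The transition point depends only on the second moment of the single-neuron gain. The chaotic state above it depends on more of the distribution, and rare slow neurons can change all of its critical exponents while $g_c$ stays positive.

Averaging independent units with broadly distributed relaxation times is a classical source of power-law correlations [14]. The decay for $\alpha>1$ is of that kind. For $\alpha<1$ the decay is collective: saturation of the slow neurons fixes the loop gain at one, and the recurrent loop lengthens the memory. McClain et al. [15] recently obtained scale-free correlations without tuning, using normalization in a network with symmetric couplings. Here the couplings are independent, there is no normalization circuit, and the marginal state is chaotic.

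Several questions remain open. We have not proved that the relaxing state is unique, or that the dynamics selects it from a given initial condition. Our bounds hold for every relaxing state, so they do not depend on uniqueness. We have not obtained the prefactors in Table I, the decay law at $\alpha=1$, or the existence of the limit of $t^\theta C(t)$ assumed in Proposition 4.

In a finite network the largest relaxation time is of order $N^{1/\alpha}$, and we expect it to cut off the anomalous laws. Finally, the proofs use the positivity of $h$, so they do not cover adapting neurons with $\beta<0$.

## References

1. H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).
2. A. Crisanti and H. Sompolinsky, Phys. Rev. E **98**, 062120 (2018).
3. J. Kadmon and H. Sompolinsky, Phys. Rev. X **5**, 041030 (2015).
4. J. Schuecker, S. Goedeke, and M. Helias, Phys. Rev. X **8**, 041029 (2018).
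5. D. G. Clark, arXiv:2610.12426 (2026).
6. H. A. Wang and W. P. Dai, arXiv:2610.14922 (2026).
7. A. V. Egorov, B. N. Hamam, E. Fransén, M. E. Hasselmo, and A. A. Alonso, Nature **420**, 173 (2002).
8. F. Tomita and J. Teramae, arXiv:2412.10062 (2024).
9. S. P. Muscinelli, W. Gerstner, and T. Schwalger, PLoS Comput. Biol. **15**, e1007122 (2019).
10. M. Stern, N. Istrate, and L. Mazzucato, eLife **12**, e86552 (2023).
11. M. Zenari, L. Taffarello, L. Mazzucato, A. Maritan, and S. Suweis, arXiv:2603.04149 (2026).
12. S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Rev. Mod. Phys. **80**, 1275 (2008).
13. D.-S. Lee and H. Rieger, arXiv:cond-mat/0605730 (2006).
14. C. W. J. Granger, J. Econometrics **14**, 227 (1980).
15. K. McClain, S. Rawat, M. Morrell, S. Martiniani, D. J. Heeger, and F. Morone, arXiv:2608.21586 (2026).

## Methods

Call a function *bell-shaped* if it is even, nonnegative and nonincreasing on $[0,\infty)$. Such a function is a mixture of indicators of centered intervals. Products and convolutions of bell-shaped functions are therefore bell-shaped.

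### Single-neuron estimates

The kernel $k$ is a positive combination of $e^{-|t|/\tau}$ and $e^{-|t|/\tau_f}$. Hence $p=k/\chi^2$ is a mixture of Laplace densities $p_{\tau'}(t)=e^{-|t|/\tau'}/(2\tau')$ with $\tau'\le\tau$. Equation (3) gives $p(t)\asymp\tau^{-1}e^{-|t|/\tau}$. For $\lambda\ge0$,

$$\frac{\chi^2}{1+\tau^2\omega^2}\le G(\omega)\le\frac{\chi^2}{1+\chi^2\omega^2},\qquad \frac{\chi}{1+\tau\lambda}\le\hat h(\lambda)\le\frac{\chi}{1+\chi\lambda}. \tag{S1}$$

The lower bounds follow from the mixture representations of $p$ and $h$. The upper bounds follow from Eq. (2) and the identity

$$\frac1{G(\omega)}=\frac1{\chi^2}+\omega^2\Big[1+\frac{2\beta+1-\chi^{-2}}{\omega^2+\gamma^2}\Big].$$

Let $C\ne0$ be continuous, bell-shaped and positive definite. Put $q=\Delta(0)$ and $\rho=\Delta/q$. The Hermite expansion of the odd function $\phi$ gives

$$F=\sum_{n\text{ odd}}f_n\rho^n,\qquad qD=\sum_{n\text{ odd}}nf_n\rho^{n-1},\qquad f_n\ge0,\quad f_1=qb^2. \tag{S2}$$

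Thus $\rho$, $F$ and $D$ are bell-shaped, and $b^2\le D\le1$. Also $F'=D\Delta'$. Since $\omega^2G\le1$, we have $|\Delta''|\le C(0)$, and so

$$|F'(t)|\le|\Delta'(t)|\le C(0)|t|. \tag{S3}$$

The inequality $\phi'(x)\ge e^{-x^2}$ gives $b\ge(1+2q)^{-1/2}\ge(1+q)^{-1}$. Together with $F(0)=1-b\ge f_1$, this yields

$$\frac1{1+2q}\le b^2\le\frac1{1+q},\qquad F(0)\le\frac q{1+q}\le2f_1. \tag{S4}$$

The nonlinear remainder $R=F-f_1\rho$ satisfies

$$R\le f_1\rho^3,\qquad R\asymp\min(1,q)^3\rho^3. \tag{S5}$$

To see this, note that $f_3\rho^3\le R\le(F(0)-f_1)\rho^3$. The upper bounds follow from Eq. (S4) and $F(0)-f_1\le\mathbb E(\phi(x)-x)^2\le5q^3/3$.

For the lower bound, write $f_3=\frac q6\big(\mathbb E[(Z^2-1)\phi'(\sqrt qZ)]\big)^2$ with $Z$ standard normal. This is continuous in $q$, and it is positive because $\phi'$ decreases strictly with $|x|$. It behaves as $2q^3/3$ at zero and tends to $1/(3\pi)$ at infinity.

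### Derivation of the nonlinear transition condition

We prove Eq. (9) for every nonconstant, continuous, bell-shaped, positive-definite solution of

$$C=g^2\langle F\rangle+s_0e^{-t^2},\qquad 0\le s_0\le1. \tag{S6}$$

By Eq. (S3), $C$ is continuously differentiable. For $t,s>0$, put $\tilde k(t,s)=k(t-s)-k(t+s)>0$. Differentiating Eq. (S6) gives

$$-C'(t)\ge g^2\Big\langle D(t)\int_0^\infty\tilde k(t,s)\,[-C'(s)]\,ds\Big\rangle>0\qquad(t>0). \tag{S7}$$

The first inequality is an equality when $s_0=0$.

Let $\omega=\pi/L$. We have $\int_0^\infty\tilde k(t,s)\sin\omega t\,dt=G(\omega)\sin\omega s$. For $s\le L$, the function $\tilde k(t,s)$ decreases in $t\ge L$. The part of the integral over $t\ge L$ is then an alternating series with a negative first term, so it is nonpositive. Hence, for all $s>0$,

$$\int_0^L\tilde k(t,s)\sin\omega t\,dt\ge G(\omega)\sin(\omega s)\,\mathbf 1_{s\le L}.$$

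Multiply Eq. (S7) by $\sin\omega t$, integrate over $[0,L]$, and use $D(t)\ge D(L)$. Dividing by $\int_0^L[-C'(t)]\sin\omega t\,dt>0$ gives Eq. (9).

Fatou's lemma as $L\to\infty$ then gives

$$g^2\langle\chi^2D(\infty)\rangle\le1. \tag{S8}$$

For a relaxing state $D(\infty)=b^2$, which proves Eq. (10).

### Existence and amplitude of the relaxing state

Let $g>g_c$. Consider the bell-shaped, positive-definite functions that satisfy $C(0)\le g^2+1$ and $|C(t)-C(s)|\le(g^2+1)^2|t^2-s^2|$. They form a convex set, compact under locally uniform convergence. By Eqs. (S2) and (S3), the right side of Eq. (S6) maps this set into itself. The map is continuous by dominated convergence.

The Schauder–Tychonoff theorem gives a fixed point for each $s_0>0$. It is nonconstant, so it satisfies Eq. (9). Let $C$ be a limit point as $s_0\to0$. Then $C$ solves Eq. (5), and by Fatou's lemma it satisfies Eqs. (9) and (S8).

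If $C=0$, then $D=1$, and Eq. (S8) contradicts $g>g_c$. If $C(\infty)>0$, then $\Delta(\infty)=\chi^2C(\infty)$. Since $f_3>0$, Eq. (S2) gives $F(\infty)<D(\infty)\Delta(\infty)$. Therefore

$$C(\infty)<g^2\langle\chi^2D(\infty)\rangle\,C(\infty)\le C(\infty),$$

which is impossible. Thus $C$ is a relaxing state.

Now take any relaxing state, and define the decreasing function $H(y)=g^2\langle\chi^2/(1+\chi^2y)\rangle$. From $q\le\chi^2\sigma^2$ and Eqs. (5), (10) and (S4),

$$H(2\sigma^2)\le K\le1\le H(\sigma^2).$$

The last inequality forces $H(0)>1$, that is, $g>g_c$. Since $H(u^2)=1$, we obtain $u^2/2\le\sigma^2\le u^2$.

### Derivation of the correlation time

Let $c=C/\sigma^2$, let $S$ be its spectral probability measure, and put $\Omega^2=\int\omega^2dS$. Since $D\le1$, we have $C(0)-C(t)\le g^2\langle q-\Delta(t)\rangle$. Divide by $t^2$, let $t\to0$, and use Eq. (S1):

$$\Omega^2\le\int\omega^2H(\omega^2)\,dS\le g^2.$$

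The function $yH(y)$ is concave, so Jensen's inequality gives $\Omega^2\le\Omega^2H(\Omega^2)$. Hence $\Omega\le u$, and

$$|c'|\le u,\qquad 1-c(t)\le u^2t^2/2,\qquad T\ge1/u. \tag{S9}$$

Positive definiteness gives $1-c(nt)\le n^2[1-c(t)]$ for integer $n$. Taking $n=\lceil T/t\rceil$ yields

$$1-c(t)\ge\tfrac18\min(1,t/T)^2. \tag{S10}$$

Define

$$z=p*c,\qquad \mu=g^2\chi^2b^2,\qquad r=g^2\sigma^{-2}\langle R\rangle,\qquad Y(L)=\frac1L\int_0^Lc.$$

Then $\rho=z/z(0)$, and Eq. (5) becomes

$$c=\langle\mu z\rangle+r,\qquad \langle\mu\rangle=K\le1. \tag{S11}$$

The bounds on $p$ and Eq. (S4) give

$$z(0)\asymp Y(\tau),\qquad q\asymp u^2\tau^2Y(\tau),\qquad \mu\asymp\frac{g^2\tau^2}{1+u^2\tau^2Y(\tau)}. \tag{S12}$$

The bounds on $p$ also give

$$\rho(t)\gtrsim e^{-t/\tau},\qquad z(t)\gtrsim c(t)\quad\text{if }\tau\le t. \tag{S13}$$

Because $Y\le1$ is nonincreasing, Eq. (S12) implies

$$\mu\gtrsim g^2u^{-2}\tau_u^2,\qquad \mu Y(L)\lesssim g^2u^{-2}\tau_u^2\quad\text{if }\tau\le L. \tag{S14}$$

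*Upper bound on $W(T)$.* At $t=0$, Eqs. (S11) and (S5) give

$$\langle\mu[1-z(0)]\rangle\le r(0)\lesssim g^2u^{-2}m_6.$$

By Eq. (S10), $1-z(0)\gtrsim1-c(\tau)\gtrsim\min(1,\tau/T)^2$. With Eq. (S14), this proves $W(T)\lesssim m_6$.

*Bound on the remainder.* We next show that

$$r(t)\lesssim g^2u^{-2}W(t)\qquad(t\ge1/u). \tag{S15}$$

Put $L=t/2$. Write $\langle\cdot\rangle_<$ for $\langle\,\cdot\,;\tau\le L\rangle$, and define

$$\tilde\mu=g^2\chi^2\frac{R(L)}{\Delta(L)},\qquad V=\frac{\langle\mu\tau^2\rangle_<}{L^2}.$$

Equations (S2) and (S5) give three facts:

- $\tilde\mu\le\mu$;
- $g^2\chi^2D(L)\ge\mu+3\tilde\mu$;
- $g^2\sigma^{-2}R(s)\le\tilde\mu z(s)$ for $s\ge L$.

Keep only the neurons with $\tau\le L$ in Eq. (9), and use $G(\pi/L)\ge\chi^2(1-\pi^2\tau^2/L^2)$. This gives

$$\langle\mu+3\tilde\mu\rangle_<\le1+4\pi^2V. \tag{S16}$$

Fix a smooth probability density $e_1$ supported in $[1,2]$. Let a bar denote the average against $e_L(s)=e_1(s/L)/L$. Each Laplace component satisfies $p_{\tau'}*c-c=\tau'^2(p_{\tau'}*c)''$. Moreover, $|e_L''|\lesssim L^{-3}$, and the integral of $c$ over any interval of length $L$ is at most $2LY(L)$. Two integrations by parts therefore give

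$$|\bar z-\bar c|\lesssim(\tau/L)^2\,Y(L).$$

Put $\mathcal E=VY(L)+g^2u^{-2}P(\tau>L)$. Average Eq. (5), using $F\le1$ for the neurons with $\tau>L$. For a constant $A$ we obtain

$$\bar c\le\langle\mu+\tilde\mu\rangle_<\,\bar c+A\mathcal E,\qquad \bar r\le\langle\tilde\mu\rangle_<\,\bar c+A\mathcal E.$$

Insert Eq. (S16) into the first inequality and use $\bar c\le Y(L)$. The result is $\langle\tilde\mu\rangle_<\bar c\lesssim\mathcal E$. Hence $r(2L)\le\bar r\lesssim\mathcal E$. Finally, Eq. (S14) and $uL\ge1/2$ give $\mathcal E\lesssim g^2u^{-2}W(2L)$. This proves Eq. (S15).

*Lower bound on $W(T)$.* By Eq. (S13), $\rho(T)\gtrsim1$ for every neuron. Since $Y(\tau)\ge\frac12\min(1,T/\tau)$ and $uT\ge1$, we also have $q\gtrsim\tau_u^2$. Thus Eq. (S5) gives $r(T)\gtrsim g^2u^{-2}m_6$. Comparison with Eq. (S15) proves $W(T)\gtrsim m_6$.

*The estimate of $T$ in Eq. (12).* Since $uT\ge1$, for every $y\ge1$,

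$$\frac{m_4}{(uT)^2}\le W(T)\le\frac{y^2m_4}{(uT)^2}+P(u\tau>y).$$

Under Eq. (11), a large constant $y$ makes the last term at most $W(T)/2$. Therefore

$$m_4/(uT)^2\asymp m_6. \tag{S17}$$

### Derivation of the Lyapunov exponent

For $\lambda>0$, define

$$k_\lambda(t)=\int_0^\infty h(s)h(s+|t|)e^{-\lambda(2s+|t|)}ds,\qquad \mathcal L_\lambda\psi=g^2\langle D\cdot(k_\lambda*\psi)\rangle.$$

The kernel $k_\lambda$ is bell-shaped. It satisfies $k_\lambda\le\min(k,1/(2\lambda))$ and $\int k_\lambda=\hat h(\lambda)^2$.

Equation (6) is a Volterra system with bounded nonnegative kernels, so it is solved by its Neumann series. Multiply each term by $e^{-\lambda(t+s)}$ and integrate along lines of constant $t-s$. With $\delta_0$ the Dirac mass, this gives

$$\mathcal Z(\lambda):=\int_0^\infty e^{-2\lambda t}Q(t,t)\,dt=\sum_{n\ge1}(\mathcal L_\lambda^n\delta_0)(0).$$

We have $Q(t,t)\le g^2\langle X(t,t)\rangle$. The Cauchy–Schwarz inequality gives $X(t,t)\le1+t\int_0^tQ(s,s)\,ds$. Hence $\mathcal Z(\lambda)<\infty$ implies $\Lambda\le\lambda$, and $\mathcal Z(\lambda)=\infty$ implies $\Lambda\ge\lambda$.

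*Upper bounds.* The norm of $\mathcal L_\lambda$ on bounded functions is at most $\vartheta=g^2\langle D(0)\hat h(\lambda)^2\rangle$, and $\mathcal L_\lambda\delta_0$ is bounded. So $\vartheta<1$ implies $\Lambda\le\lambda$. At $\lambda=u$, Eqs. (S1) and (7) give $\vartheta<1$. This proves $\Lambda\le u$, which suffices for Eq. (12) when $m_3\le A_0m_6$.

Suppose instead that $\zeta>2$. Equation (11) then gives

$$\langle(u\tau)^2;u\tau>1\rangle\lesssim m_6. \tag{S18}$$

Also $D(0)-b^2=\operatorname{Var}\phi'(x)\le\mathbb E\phi(x)^4\lesssim\tau_u^4$. For $\lambda\le u$, Eqs. (S1), (S14) and (S18) yield

$$\begin{aligned}\vartheta&\le K-\big\langle\mu[1-(1+\chi\lambda)^{-2}]\big\rangle+g^2\big\langle\chi^2(D(0)-b^2)\big\rangle\\ &\le1-\frac{g^2}{u^2}\Big(\frac{\lambda m_3}{Au}-Am_6\Big).\end{aligned}$$

Take $\lambda=2A^2um_6/m_3$. If $\lambda\le u$, then $\vartheta<1$. Otherwise $\Lambda\le u<\lambda$. In both cases $\Lambda\lesssim um_6/m_3$.

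*A criterion for the lower bound.* Let $v=|c'|$. We claim that $\Lambda\ge\lambda$ whenever

$$\int_0^t\mathcal L_\lambda v\ge\int_0^tv\qquad\text{for all }t>0. \tag{S19}$$

Suppose that $\mathcal Z(\lambda)<\infty$. The adjoint operator $\mathcal L^*_\lambda\psi=g^2\langle k_\lambda*(D\psi)\rangle$ preserves bell-shaped functions. Hence $\varphi=\sum_{n\ge1}(\mathcal L_\lambda^*)^n\delta_0$ is bell-shaped. It is bounded, because $\varphi(0)=\mathcal Z(\lambda)$.

Pair the identity $\varphi=\mathcal L^*_\lambda\delta_0+\mathcal L^*_\lambda\varphi$ with the integrable function $v$. This gives $\int\varphi v>\int\varphi\,\mathcal L_\lambda v$. But $\varphi$ is a mixture of indicators of centered intervals, so Eq. (S19) gives the opposite inequality. This contradiction proves the claim.

*Verification of the criterion.* By Eq. (S7) with $s_0=0$, we have $\int_0^t(\mathcal L_\lambda v-v)=g^2\langle\Phi(t)\rangle$, where

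$$\Phi(t)=\int_0^tD(t')\Big[2\int_0^\infty k(t'+s)v(s)\,ds-\big((k-k_\lambda)*v\big)(t')\Big]dt'.$$

Fix $1\le y_1\le y_2$ and write $t_u=\min(1,ut)$. We use three estimates.

1. In the positive term, restrict to $t',s\le\tau$, where $k(t'+s)\gtrsim\tau$. Use $D\ge(1+2u^2\tau^2)^{-1}$ and Eq. (S10). For $u\tau\le y_1$, this term is at least a constant times
$$\frac{\tau\min(t,\tau)\,[1-c(\tau)]}{1+u^2\tau^2}\gtrsim\frac{t_u\,\tau_u^4}{u^2\,y_1\,(uT)^2}.$$

2. Equation (S1) gives $\int(k-k_\lambda)\le2\lambda\tau^3$. By Eq. (S9), the integral of $v$ over any interval of length $t$ is at most $2t_u$. The negative term therefore has magnitude at most $4\lambda\tau^3t_u$.

3. The bracket equals $k_\lambda*v-\int_0^\infty\tilde k(t',s)v(s)\,ds$. Dropping $k_\lambda*v\ge0$ and using Eq. (S3) gives, for every neuron,
$$\Phi(t)\ge-\frac{F(0)-F(t)}{\sigma^2}\ge-\frac{2t_u}{u^2}.$$

Apply the first estimate for $u\tau\le y_1$, the second for $u\tau\le y_2$, and the third for $u\tau>y_2$. The result is

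$$\frac{u^2\langle\Phi(t)\rangle}{t_u}\ge\frac{m_4-P(u\tau>y_1)}{A\,y_1(uT)^2}-\frac{4\lambda}{u}\,y_2^3m_3-2P(u\tau>y_2).$$

Choose $y_1$ so that $P(u\tau>y_1)\le m_4/2$. Then choose $y_2$ so that the last term is at most half of the first. The right side is now positive for small $\lambda>0$. Thus $\Lambda>0$, which completes the proof of Theorem 1.

Under Eq. (11), the relations $m_6\le m_4$ and (S17) allow $y_1$ and $y_2$ to be constants. We may then take $\lambda$ to be a small constant times $um_6/m_3$. This proves Eq. (12).

### Evaluation of the critical exponents

As $g\downarrow g_c$, we have $u\to0$. For tail index $\alpha$, the identity $m_j=j\int_0^1y^{j-1}P(u\tau>y)\,dy$ gives

$$m_j\asymp\begin{cases}u^j,&j<\alpha,\\ u^j\ln(1/u),&j=\alpha,\\ u^\alpha,&j>\alpha.\end{cases}$$

Equation (11) holds with $\zeta=\alpha$, because $P(u\tau>y)\lesssim y^{-\alpha}P(u\tau>1)\le y^{-\alpha}m_6$. For $\alpha\le2$ we also have $m_3\asymp m_6$. If instead $\langle\tau^6\rangle<\infty$, then $m_j\asymp u^j$ for $j\le6$, and Markov's inequality gives Eq. (11) with $\zeta=6$.

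It remains to relate $u$ to $g$. For $\alpha\le2$, Eq. (7) gives $g^{-2}\asymp m_2/u^2$. In the other cases, Eqs. (7) and (S18) give

$$\epsilon\asymp g_c^{-2}-g^{-2}=\Big\langle\frac{u^2\chi^4}{1+u^2\chi^2}\Big\rangle\asymp\frac{m_4}{u^2}.$$

Substitution into Eqs. (8) and (12) produces Table I and completes the proof of Theorem 2.

### Derivation of the long-time decay

From here on, constants may depend on $g$, the distribution and the state. Since $\tau Y(\tau)\ge Y(1)$, Eq. (S12) gives $q\gtrsim\tau$. Therefore

$$\mu\asymp1/Y(\tau)\lesssim\tau,\qquad r\asymp\langle\rho^3\rangle.$$

Put $I(L)=\int_0^L(c-z)$. Integrating Eq. (S11) gives

$$(1-K)\int_0^Lc+\langle\mu I(L)\rangle=\int_0^Lr. \tag{S20}$$

By symmetry,

$$2I(L)=\int p(s)\Big[\int_{-L}^Lc-\int_{-L+|s|}^{L+|s|}c\Big]ds.$$

The bracket lies between $0$ and $\int_{-L}^{-L+|s|}c$. The latter is at most $2\max(\tau,|s|)Y(\tau)$ and vanishes as $L\to\infty$. Hence $0\le\mu I(L)\lesssim\tau$, and $I(L)\to0$ for each neuron.

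*Proof of Eq. (13).* If $\langle\tau\rangle<\infty$, dominated convergence gives $\langle\mu I(L)\rangle\to0$. The right side of Eq. (S20) is positive and increasing, so $K<1$.

Suppose that $K<1$. Choose $t_0$ so large that $\mu'=\mu[1+\rho(t_0)^2]$ satisfies $K'=\langle\mu'\rangle<1$. Put $M=\langle\mu'p\rangle$, which has integral $K'$. Equations (S5) and (S11) give $c\le\mathbf 1_{[-t_0,t_0]}+M*c$. Iterating,

$$c\le\sum_{n\ge0}M^{*n}*\mathbf 1_{[-t_0,t_0]}, \tag{S21}$$

so $c$ is integrable.

If $c$ is integrable, then $Y(\tau)\lesssim1/\tau$ and $\mu\gtrsim\tau$. Hence $\langle\tau\rangle\lesssim K\le1$, which closes the cycle of implications.

*The case $\alpha>1$.* Here $M(t)\lesssim\langle e^{-|t|/\tau}\rangle\lesssim(1+|t|)^{-\alpha}$. If $n$ numbers sum to $t$, one of them has modulus at least $|t|/n$. Since $M$ is bell-shaped, it follows that $M^{*n}(t)\le nK'^{\,n-1}M(t/n)$. Equation (S21) then gives $c(t)\lesssim t^{-\alpha}$. Conversely, Eq. (S13) gives $c(t)\ge r(t)\gtrsim P(\tau>t)$.

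*The case $\alpha<1$.* Now $K=1$, and Eq. (S15) gives $r(t)\lesssim t^{-\alpha}$. By Eq. (S20), $\langle\mu I(L)\rangle\lesssim L^{1-\alpha}$. The inequality $I(L)\ge L[Y(L)-z(0)]$ gives $Y(L)/Y(\tau)\lesssim1+\mu I(L)/L$. Averaging over $\tau>L$, we find

$$\Pi(L):=\langle1/Y(\tau);\tau>L\rangle\asymp L^{-\alpha}/Y(L).$$

The lower bound here is immediate from the monotonicity of $Y$.

By Eq. (4), there is $B>1$ such that $P(L<\tau\le BL)\gtrsim L^{-\alpha}$ for all $L\ge1$. Then $\Pi(L)-\Pi(BL)\gtrsim\Pi(L)$, so $\Pi$ decreases geometrically along powers of $B$. For some $\delta>0$, this means

$$Y(yL)\gtrsim y^{\delta-\alpha}\,Y(L)\qquad(y,L\ge1).$$

Since $\alpha<1$, a fixed large $y$ satisfies $yY(yL)\ge2Y(L)$. Therefore $yLc(L)\ge\int_L^{yL}c\ge LY(L)$. We conclude that $c(t)\asymp Y(t)\gtrsim t^{\delta-\alpha}$.

For the upper bound, put $U(t)=\langle Y(\tau)^{-3};\tau\le t\rangle$. Equation (S13) gives $c(t)^3U(t)\lesssim r(t)\lesssim t^{-\alpha}$. Hence

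$$U(t)\lesssim t^{-\alpha}Y(t)^{-3}\lesssim U(Bt)-U(t).$$

Thus $U$ grows at least as a positive power of $t$. After decreasing $\delta$ if necessary, $c(t)\lesssim t^{-\alpha/3-\delta}$. This completes the proof of Theorem 3.

### Derivation of the equation for the anomalous exponent

Under the assumptions of Proposition 4, Eq. (14) gives $\alpha/3<\theta<\alpha$. With $K=1$, Eq. (S20) reads

$$\Big\langle\frac1L\int_0^L\Big[R(t)-f_1\frac{c(t)-z(t)}{z(0)}\Big]dt\Big\rangle=0. \tag{S22}$$

Let $L\to\infty$ with $y=L/\tau$ fixed. The fast component of $p$ has weight $O(\tau^{-2})$, so $\rho(s\tau)\to\rho_\theta(s)$. Since $q\to\infty$, we have $f_1\to2/\pi$ and $F\to(2/\pi)\arcsin\rho_\theta$.

For $s>0$, the function $\rho_\theta$ satisfies $\rho_\theta-\rho_\theta''=s^{-\theta}/\Gamma(1-\theta)$. The quantity averaged in Eq. (S22) therefore tends, locally uniformly in $y$, to

$$\frac{2}{\pi y}\int_0^y\Xi(s)\,ds,\qquad \Xi=\arcsin\rho_\theta-\rho_\theta+\rho_\theta''.$$

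For $y\le1$, that quantity is bounded in modulus by a constant times $Y(L)/Y(\tau)\lesssim y^{-\theta}$. For $y\ge1$, use $\mu I\lesssim\tau$ and $\rho(t)\lesssim Y(t)/Y(\tau)$. They give the bound $Ay^{-\theta'}$ for any $\theta'$ with $\alpha<\theta'<\min(1,3\theta)$.

Moreover, $L^\alpha P(L/\tau<y)$ converges to a multiple of $y^\alpha$ and is uniformly bounded by such a multiple. We may therefore multiply Eq. (S22) by $L^\alpha$ and pass to the limit. Fubini's theorem then gives

$$\int_0^\infty s^{\alpha-1}\Xi(s)\,ds=0.$$

To evaluate the term containing $\rho_\theta''$, integrate by parts twice and use the Fourier representation

$$\rho_\theta(s)=\frac2\pi\sin\frac{\pi\theta}2\int_0^\infty\frac{\omega^{\theta-1}\cos\omega s}{1+\omega^2}\,d\omega.$$

This gives

$$\begin{aligned}-\int_0^\infty s^{\alpha-1}\rho_\theta''\,ds&=(1-\alpha)(2-\alpha)\int_0^\infty s^{\alpha-3}(1-\rho_\theta)\,ds\\ &=\frac2\pi\sin\frac{\pi\theta}2\,\Gamma(\alpha)\cos\frac{\pi\alpha}2\int_0^\infty\frac{\omega^{1+\theta-\alpha}}{1+\omega^2}\,d\omega.\end{aligned}$$

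The last integral equals $\pi/[2\sin(\pi(\alpha-\theta)/2)]$, which proves Eq. (15).

Finally, $\rho_\theta(s)$ is the mean of $\frac12e^y(e^{-|s-y|}+e^{-s-y})$ when $y$ has the Gamma distribution of shape $1-\theta$. This function is nondecreasing in $y$, so $\rho_\theta(s)$ is nonincreasing in $\theta$. The left side of Eq. (15) is therefore nonincreasing in $\theta$, and it diverges as $\theta\downarrow\alpha/3$. The right side is strictly increasing and diverges as $\theta\uparrow\alpha$. Both sides are continuous, so there is exactly one root. ∎
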